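\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The Bohr-Sommerfeld groupoid of $\C P_n$ from the congruence of hermitian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bonechi, Ciccoli, Qiu and Tarlini that computes the Bohr-Sommerfeld groupoid of the covariant Poisson structures $\pi_t$, $t\in[0,1]$, on $\C P_n$ and shows that it is \'etale. We realize the arrows of the symplectic groupoid as triangular congruences between rank one perturbations of the standard hermitian form. Completing squares then parametrizes all level sets of the integrable model, singular ones included, and yields its action variables.

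The computation also supplies an additive constant that is missing from the original statement when $0<t<1$. The isomorphism class of the groupoid is not affected.
\end{abstract}

\section{Introduction}

One way of attaching a noncommutative algebra to a Poisson manifold is to apply geometric quantization to its symplectic groupoid. Hawkins \cite{Hawkins} proposed to do this with polarizations that respect the multiplication. Bonechi, Ciccoli, Qiu and Tarlini \cite{BCQT} observed that the level sets of an integrable model can serve as such a polarization, even when they are singular. If the levels with trivial holonomy, the {\it Bohr-Sommerfeld leaves}, form a groupoid with a Haar system, then Renault's theory \cite{Renault} produces a $C^*$-algebra.

The main theorem of \cite{BCQT} carries this out for the family $\pi_t$, $t\in[0,1]$, of $SU(n+1)$ covariant Poisson structures on $\C P_n$. The hamiltonians are the toric momentum map $c$ of $\C P_n$ and the momentum map $h$ of the lifted torus action on the groupoid. The theorem lists the values of $(c,h)$ that give Bohr-Sommerfeld leaves, states that they form an \'etale groupoid, and identifies its modular cocycle. It extends the case of the Podle\'s sphere \cite{BCST2} and explains the groupoids that Sheu \cite{Sheu1} had obtained from quantum projective spaces.

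The proof in \cite{BCQT} needs considerable preparation. The action variables are found by identifying $\pi_t$ with a bihamiltonian pencil and computing in Lu's coordinates, and their flows are integrated in $SL(n+1,\C)$. The topology of the levels is obtained by classifying the symplectic leaves, proving that they are contractible, deducing that the isotropy groups are connected, and constructing a principal groupoid bundle. Later work \cite{Bo,BQT} extended the integrable model to other Poisson-Nijenhuis manifolds, but we know of no other proof of the theorem.

We replace this preparation by linear algebra. Let $t<1$, and attach to a unit row vector $x$ the hermitian matrix $Q_x=1-x^\dagger x/(1-t)$. We show that an arrow from $x$ to $y$ is the same as an upper triangular matrix $\gamma$, with positive diagonal and determinant one, such that
$$
\gamma^\dagger Q_x\gamma=Q_y~.
$$
The principal minors of this equation give the action variables. Its general solution, found by completing squares, retracts each level set onto an explicit torus. We never need the symplectic foliation or the pencil.

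The outcome is Theorem \ref{main}, which is Theorem 6.3 of \cite{BCQT} for all $n$, $t$ and $\hbar$, with one correction. The quantity to be quantized is not $\log|c_k-1+t|$, but this number minus $\log(1-t)$ or $\log t$, according to the sign of $c_k-1+t$. In Subsection \ref{constant} we show that the uncorrected formula fails whenever the correction matters, and that the two formulas define isomorphic groupoids for $\hbar\neq0$.

Several ingredients have earlier sources. From \cite{BCQT} we keep the cycles $\alpha_k,\beta_k$, the local expression of $h_k$ as a coboundary, the projection of a level set to its sources and targets, and the use of Renault's criterion. Lu \cite{Lu} describes the groupoid of a Poisson homogeneous space through a lagrangian subgroup of the double. For symmetric spaces, Foth and Lu \cite{FoLu} use a real form in this role, and Caine \cite{Caine} relates the resulting geometry to triangular factorization. Hermitian matrices modulo triangular congruence, and their monomial representatives, appear in the work of De Commer and Moore \cite{DCM} on the reflection equation algebra. The generic case of Lemma \ref{squares} is the rank one update of a triangular factorization \cite{GGMS}, and the first part of Lemma \ref{monomial} is the usual uniqueness in the Bruhat decomposition.

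The paper is organized as follows. Section 2 contains the definitions and the general results that we quote. In Section 3 we derive the congruence equation and solve it. In Section 4 we describe the level sets, compute their periods and prove the theorem. Section 5 has some final comments.

\bigskip
\noindent{\bf Notations}. Source and target are $l$ and $r$, and $zz'$ is defined when $r(z)=l(z')$. The hamiltonian vector field of $f$ is $X_f=\{f,\cdot\}$. Points of $\C P_n$ are written as unit row vectors, and $e_1,\ldots,e_{n+1}$ is the standard basis. We set $K=SU(n+1)$ and $B=AN\subset SL(n+1,\C)$, where $A$ consists of the positive diagonal matrices and $N$ of the upper triangular unipotent ones. Gothic letters denote Lie algebras, and $\det_k$ is the upper left $k\times k$ minor. Throughout, $\tau=1-t$.

\section{Symplectic groupoids and covariant Poisson structures on $\C P_n$}

\subsection{Symplectic groupoids and Haar systems}\label{general}

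Let $(\G,\Omega)$ be a symplectic groupoid over $(M,\pi)$, with connected $l$-fibres. We use the following standard facts (see \cite{CFM}). The units are lagrangian, $l$ is a Poisson map, and $\ker dl$ is the symplectic orthogonal of $\ker dr$. For a function $f$ on an open subset of $M$, the field $X_{r^*f}$ is therefore tangent to the $l$-fibres, while $X_{l^*f}$ is tangent to the $r$-fibres and projects to $X_f$. The field $X_{l^*f}$ is invariant under translations, so it is complete whenever $X_f$ is.

A smooth cocycle $f:\G\to\R$ is determined by the Poisson vector field $l_*X_f$, which it is said to {\it integrate}. The {\it modular vector field} of a volume form has components $\chi^j=\sum_i\partial_i\pi^{ij}$ in any coordinates where the volume form is constant. The cocycle that integrates it is the {\it modular function}.

By Proposition I.2.8 of \cite{Renault}, a locally compact Hausdorff groupoid for which $l$ is a local homeomorphism is \'etale, and the counting measures on its $l$-fibres are a left Haar system. In any left Haar system, invariance forces an arrow $z$ to have the same mass as the unit $r(z)$. Hence the Haar system is unique once the units are given mass one; this is the meaning of uniqueness below.

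\subsection{Integration of $(\C P_n,\pi_t)$}

The subalgebras of the splitting $\mathfrak{sl}(n+1,\C)=\mathfrak k\oplus\mathfrak b$ are isotropic for the pairing\footnote{Changing the factor $-2$ rescales $\Omega$ and $h$ by the same constant, and so amounts to rescaling $\hbar$. Our choice is the one for which the formulas of \cite[Sections 5 and 6]{BCQT} for the local hamiltonians and for the target map hold; see Lemma \ref{flows} and (\ref{action}).}
$\langle X,Y\rangle=-2\im\Tr(XY)$. Let $p_{\mathfrak k},p_{\mathfrak b}$ be the two projections. The symplectic groupoid of the standard Poisson-Lie group $K$ is $SL(n+1,\C)=KB=BK$ (see \cite{LuWe}), with hamiltonian vector fields
\begin{equation}\label{double}
X_f(d)=d\,p_{\mathfrak k}(\Ad_{d^{-1}}\nabla f)-p_{\mathfrak b}(\nabla f)\,d~,\qquad
\langle\nabla f,Y\rangle=\partial_\theta f(e^{\theta Y}d)|_{\theta=0}~.
\end{equation}

Let $U\subset K$ be the stabilizer of the point $o=\sqrt\tau\,e_1-\sqrt t\,e_{n+1}$ of $\C P_n$. It is a coisotropic subgroup \cite{Sheu2}, and $\pi_t$ is by definition the quotient Poisson structure on $\C P_n=U\backslash K$. Let $U^\perp\subset B$ be the connected subgroup whose Lie algebra is the annihilator $\mathfrak u^\perp$ of $\mathfrak u$. Like every connected Lie subgroup of a simply connected solvable group, it is closed and contractible.

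By \cite[Section 4.2]{BCST} or \cite{Lu}, the symplectic groupoid of $\pi_t$ is the reduction
$$
\G=\G(\C P_n,\pi_t)=U\backslash(U^\perp K)
$$
of the coisotropic submanifold $U^\perp K\subset SL(n+1,\C)$. For $g\in K$ and $\gamma\in B$ we write the class of $g\gamma$ as $(x,\gamma)$, where $x=og$ is its source. Then, for $g'\in K$,
\begin{equation}\label{arrows}
(og,\gamma)\ \hbox{is an arrow with target}\ og'\quad\Longleftrightarrow\quad g\gamma g'^{-1}\in U^\perp U~,
\end{equation}
and the product is $(x,\gamma)(y,\gamma')=(x,\gamma\gamma')$.

The map $l$ is a fibre bundle with fibre $U^\perp$, so the inclusion of the units in $\G$ is a homotopy equivalence. Thus $\G$ is simply connected and, the units being lagrangian, $\Omega$ is exact. We fix any primitive $\Theta$ of $\Omega$.

\subsection{The hamiltonians}

For $0\leq k\leq n+1$ let $P_k$ be the projection on the first $k$ coordinates, and put
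$$
H_k=i\Big(P_k-\frac{k}{n+1}\Big)~,\qquad c_k(x)=\sum_{j\leq k}|x_j|^2~,\qquad h_k(x,\gamma)=-2\log{\det}_k\gamma~.
$$
The extreme values $c_0=0$, $c_{n+1}=1$ and $h_0=h_{n+1}=0$ are kept only as a convention. The map $c=(c_1,\ldots,c_n)$ has as its image the simplex $\Delta_n=\{0\leq c_1\leq\ldots\leq c_n\leq1\}$, and $h=(h_1,\ldots,h_n)$ is a cocycle. Let $\sigma_k$ be the generator of the $2\pi$-periodic flow $x\mapsto xe^{\theta H_k}$ on $\C P_n$.

As a function on $SL(n+1,\C)$, $h_k$ has gradient $\nabla h_k(g\gamma)=\Ad_gH_k\in\mathfrak k$. Since $\Ad_{\gamma^{-1}}H_k\in H_k+\mathfrak n$, formula (\ref{double}) shows that its flow is right multiplication by $e^{\theta H_k}$. On $\G$ this flow reads
\begin{equation}\label{torus}
(x,\gamma)\longmapsto(xe^{\theta H_k},\,e^{-\theta H_k}\gamma e^{\theta H_k})~.
\end{equation}
It is $2\pi$-periodic and rotates source and target together. In particular $h_k$ integrates $\sigma_k$.

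The integrable model is $F=(l^*c,h):\G\to\R^{2n}$. We write $L_{ch}$ for its level sets and $\G_F$ for the set of their connected components, the {\it leaves}. A leaf is {\it Bohr-Sommerfeld} if $\oint\Theta\in2\pi\hbar\Z$ along every smooth loop that it contains. For $\hbar\neq0$ this says that the prequantum connection, which is unique because $\G$ is simply connected, has trivial holonomy on the leaf. The set of these leaves is $\G_F^{bs}$.

Finally we define
\begin{equation}\label{mub}
\mu_k=\tau-c_k~,\qquad
b_k=\begin{cases}\log(\mu_k/\tau)&\hbox{if }\mu_k>0,\\ \log(-\mu_k/t)&\hbox{if }\mu_k<0.\end{cases}
\end{equation}

The case $t=1$ reduces to $t=0$. Indeed, let $J$ be the permutation matrix that reverses the order of the coordinates. The automorphism $d\mapsto J(d^\dagger)^{-1}J$ preserves $K$ and $B$, changes the sign of the pairing, and exchanges the subgroups $U$ for $t$ and $1-t$. It thus induces an antisymplectic isomorphism of the two groupoids, over the isometry $x\mapsto xJ$. This isomorphism turns $\mu_k,b_k,h_k,\sigma_k$ into $-\mu_{k'},b_{k'},h_{k'},-\sigma_{k'}$, where $k'=n+1-k$, and the results of Section 4 are invariant under this substitution. {\it In Section 3 and in all proofs we therefore assume $\tau>0$.}

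\section{Arrows as congruences of hermitian forms}

For $x\in\C P_n$ let $Q_x=1-x^\dagger x/\tau$. Note that $Q_{xg}=g^\dagger Q_xg$ for $g\in K$, and that $\det_kQ_x=\mu_k(x)/\tau$.

\begin{lemma}\label{congruence}
A pair $(x,\gamma)\in\C P_n\times B$ is an arrow with target $y$ if and only if $\gamma^\dagger Q_x\gamma=Q_y$.
\end{lemma}

\begin{proof}
Let $S=\{d\in SL(n+1,\C)\ |\ d^\dagger Q_od=Q_o\}$. For $x=og$ and $y=og'$ the equation says that $g\gamma g'^{-1}\in S$. By (\ref{arrows}) we have to show that $S=U^\perp U$.

Clearly $U\subset S$. Let $\xi\in\mathfrak u^\perp$. The traceless hermitian matrix $\xi+\xi^\dagger$ is orthogonal to $\mathfrak u$ for the trace form, so
$$
\xi+\xi^\dagger=o^\dagger w+w^\dagger o
$$
for some row vector $w$. The diagonal of $\xi$ is real. It follows that $\xi_{11}=\sqrt\tau\re w_1$ and $\xi_{jj}=0$ for $1<j\leq n$, so $\xi_{n+1,n+1}=-\xi_{11}$. As $\xi$ is upper triangular, its first and last rows are $\sqrt\tau\,w+\bar w_1o-\xi_{11}e_1$ and $-\xi_{11}e_{n+1}$. Hence
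$$
o\xi=\tau w-i\sqrt\tau\,(\im w_1)\,o~.
$$
This gives $o^\dagger o\xi+\xi^\dagger o^\dagger o=\tau(\xi+\xi^\dagger)$, that is $Q_o\xi+\xi^\dagger Q_o=0$. So $U^\perp\subset S$.

The eigenvalues of $Q_o$ are $-t/\tau,1,\ldots,1$. Therefore $S\simeq SU(1,n)$ for $t>0$, and $S\simeq U(n)\ltimes\C^n$ for $t=0$. In both cases $S$ is connected and $\dim S=\dim K$, so $\mathfrak s=\mathfrak u^\perp\oplus\mathfrak u$ and $U^\perp U$ is open in $S$. It is also closed, because $U^\perp$ is closed and $U$ is compact. Hence it equals $S$.
\end{proof}

To solve the equation we put $Q_x$ in normal form. The numbers $\mu_k=\mu_k(x)$ satisfy
$$
\tau=\mu_0\geq\mu_1\geq\ldots\geq\mu_{n+1}=-t~,\qquad\mu_{k-1}-\mu_k=|x_k|^2~.
$$
If one of them vanishes, let $p$ be the first index with $\mu_p=0$. If in addition $t>0$, let $q$ be the first index with $\mu_q<0$. Any clause about an index that is not defined is to be omitted. Both $|x_p|^2=\mu_{p-1}$ and $|x_q|^2=-\mu_q$ are nonzero.

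Let $E_x$ be the hermitian matrix with entries
$$
E_{kk}=\begin{cases}\mu_k/\mu_{k-1}&\hbox{if }\mu_{k-1}\neq0,\\ 1&\hbox{if }\mu_{k-1}=\mu_k=0,\end{cases}
\qquad E_{pq}=\overline{E_{qp}}=-\frac{x_q}{x_p}~,
$$
and zero elsewhere. Since $E_{pp}=E_{qq}=0$, it is {\it monomial}: each row and each column has at most one nonzero entry.

\begin{lemma}\label{squares}
We have $Q_x=V_x^\dagger E_xV_x$ for a matrix $V_x\in N$ that depends smoothly on $x$ along each level set of $c$.
\end{lemma}

\begin{proof}
For a column vector $v$ put $s_k=\sum_{j>k}x_jv_j$. Let $R_k=|s_k|^2/\mu_k$ if $\mu_k\neq0$, and $R_k=0$ otherwise. Since $R_0=|xv|^2/\tau$ and $R_{n+1}=0$,
$$
v^\dagger Q_xv=\sum_{k=1}^{n+1}T_k~,\qquad T_k=|v_k|^2-R_{k-1}+R_k~.
$$
We compute each term from $s_{k-1}=x_kv_k+s_k$. If $\mu_{k-1}\mu_k\neq0$, then
$$
T_k=\frac{\mu_k}{\mu_{k-1}}|\eta_k|^2~,\qquad\eta_k=v_k-\frac{\bar x_ks_k}{\mu_k}~.
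$$
If $\mu_{k-1}=\mu_k=0$, then $T_k=|\eta_k|^2$ with $\eta_k=v_k$.

Only $k=p,q$ remain. Write $s=s_p$. If $t=0$, then $s=0$ and $T_p=0$, and we take $\eta_p=v_p$. If $t>0$, then $s=x_qv_q+s_q$ and
$$
T_p+T_q=|v_p|^2-\Big|v_p+\frac s{x_p}\Big|^2+|v_q|^2-\Big|v_q-\frac s{x_q}\Big|^2
=-2\re\Big(\bar\eta_p\,\frac{x_q}{x_p}\,\eta_q\Big)~,
$$
where
$$
\eta_p=v_p-\frac{\bar x_p}{\bar x_q}v_q+\frac{\bar x_ps}{2}\Big(\frac1{|x_p|^2}+\frac1{|x_q|^2}\Big)~,\qquad\eta_q=\frac s{x_q}~.
$$
Thus $v^\dagger Q_xv=\eta^\dagger E_x\eta$. Each $\eta_k-v_k$ is a linear combination of the $v_j$ with $j>k$, so $\eta=V_xv$ with $V_x\in N$. The formulas are smooth in $x$ when the $\mu_k$ are fixed.
\end{proof}

\begin{lemma}\label{monomial}
Let $E,E'$ be monomial matrices with $m^\dagger Em=E'$ for some $m\in N$. Then $E=E'$. Moreover $m^\lambda=\exp(\lambda\log m)$ satisfies $(m^\lambda)^\dagger Em^\lambda=E$ for all $\lambda\in\R$.
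\end{lemma}

\begin{proof}
Let $E_{ij}\neq0$. The $(i,j)$ entry of $m^\dagger E=E'm^{-1}$ reads $E_{ij}=\sum_{j'\leq j}E'_{ij'}(m^{-1})_{j'j}$. So row $i$ of $E'$ has a nonzero entry in a column $j'\leq j$. Exchanging $E$ and $E'$ gives $j'=j$, and then $E_{ij}=E'_{ij}$. By symmetry $E=E'$. Finally, $(m^\lambda)^\dagger Em^\lambda-E$ is polynomial in $\lambda$ and vanishes on $\Z$, so it is zero.
\end{proof}

We can now list all the arrows.

\begin{proposition}\label{solution}
Let $x,y\in\C P_n$ and $h\in\R^n$. There is an arrow from $x$ to $y$ with momentum $h$ if and only if
\begin{itemize}
\item[$i$)] $\mu_k(y)=e^{-h_k}\mu_k(x)$ for all $k$;
\item[$ii$)] $h_{k-1}=h_k$ whenever $\mu_{k-1}(x)=\mu_k(x)=0$, for $1\leq k\leq n+1$;
\item[$iii$)] $\arg(y_q/y_p)=\arg(x_q/x_p)$, if $q$ is defined.
\end{itemize}
In this case, if $a\in A$ has entries $a_k=e^{(h_{k-1}-h_k)/2}$, these arrows are exactly
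\begin{equation}\label{param}
(x,\,V_x^{-1}a\,m\,V_y)~,\qquad m\in N~,\quad m^\dagger E_ym=E_y~.
\end{equation}
If $\mu_1(x)\cdots\mu_n(x)\neq0$, an arrow with source $x$ is determined by its target.
\end{proposition}

\begin{proof}
The matrices $\gamma\in B$ with momentum $h$ are those with diagonal $a$. Each can be written uniquely as $V_x^{-1}amV_y$ with $m\in N$. By Lemma \ref{squares}, the equation of Lemma \ref{congruence} becomes $m^\dagger(aE_xa)m=E_y$. By Lemma \ref{monomial} it splits into
$$
aE_xa=E_y\qquad\hbox{and}\qquad m^\dagger E_ym=E_y~.
$$

We check that the first equation is equivalent to $i$)--$iii$). It implies $i$), because $\det_kE_x=\det_kQ_x=\mu_k(x)/\tau$. Now assume $i$). Then $x$ and $y$ have the same indices $p,q$, and the equation holds at the diagonal entries of the form $\mu_k/\mu_{k-1}$. At the diagonal entries with $\mu_{k-1}=\mu_k=0$ it says that $a_k=1$, which is $ii$). Assume this too. Then $h_p=h_{q-1}$, so
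$$
|y_q/y_p|^2=e^{h_{p-1}-h_q}|x_q/x_p|^2=a_p^2a_q^2\,|x_q/x_p|^2~.
$$
The equation at the entry $(p,q)$ therefore reduces to $iii$).

Suppose finally that $\mu_1(x)\cdots\mu_n(x)\neq0$. Then $i$) determines $h$, and $E_y$ is diagonal with its first $n$ entries nonzero. The matrix $E_ym=(m^\dagger)^{-1}E_y$ is both upper and lower triangular, which forces $m=1$.
\end{proof}

\section{The quantization of $(\C P_n,\pi_t)$}

\subsection{The integrable model and its level sets}

We first read off the action variables from condition $i$).

\begin{lemma}\label{flows}
Let $1\leq k\leq n$. On $\{\mu_k\neq0\}$ we have $X_{b_k}=\sigma_k$. The flow of $l^*b_k$ rotates the source by $e^{\theta H_k}$, fixes the target, preserves $F$ and is $2\pi$-periodic.
\end{lemma}

\begin{proof}
By Proposition \ref{solution} $i$) we have $h_k=l^*b_k-r^*b_k$ over $\{\mu_k\neq0\}$. Take hamiltonian vector fields and project by $l$. By (\ref{torus}) and Subsection \ref{general}, the result is $\sigma_k=X_{b_k}$.

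Consequently the flow of $l^*b_k$ is complete, rotates the source and fixes the target. It preserves $l^*c$, and it preserves $h$ because $\{h_j,l^*b_k\}=l^*(\sigma_jb_k)=0$. At time $2\pi$ it restores source and target. By the last assertion of Proposition \ref{solution}, it is then the identity on a dense set, and so everywhere.
\end{proof}

\begin{lemma}\label{modular}
The modular function of the Fubini-Study volume form is $f_{FS}=\sum_{k=1}^nh_k$.
\end{lemma}

\begin{proof}
On the dense set where no $x_j$ vanishes, use the coordinates $c_k$ and $\phi_k=\arg(x_k/x_{k+1})$. The volume form is constant in them, and $\sigma_k=\partial_{\phi_k}$. Lemma \ref{flows} gives $\{c_k,\cdot\}=(c_k-\tau)\partial_{\phi_k}$. The brackets $\{\phi_j,\phi_k\}$ do not depend on $\phi$, since the $\sigma_k$ are Poisson vector fields. Hence the only nonzero terms of $\sum_i\partial_i\pi^{ij}$ are $\partial_{c_k}\{c_k,\phi_k\}=1$. The modular vector field is thus $\sum_k\sigma_k$, and $\sum_kh_k$ integrates it.
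\end{proof}

Let $\R^n\rtimes\R^n$ be the action groupoid with
\begin{equation}\label{action}
l(c,h)=c~,\qquad r(c,h)_k=\tau+e^{-h_k}(c_k-\tau)~,
\end{equation}
whose product adds the components $h$. By Proposition \ref{solution} $i$), $F$ is a morphism from $\G$ to this groupoid.

\begin{proposition}\label{levels}
Every nonempty level set $L_{ch}$ deformation retracts onto a torus, and in particular is connected. The map $F$ identifies $\G_F$ with the subgroupoid of $\R^n\rtimes\R^n$ defined by
\begin{equation}\label{GF}
c,\ r(c,h)\in\Delta_n~,\qquad c_{k-1}=c_k=\tau\ \Longrightarrow\ h_{k-1}=h_k\quad(1\leq k\leq n+1)~.
\end{equation}
\end{proposition}

\begin{proof}
Conditions (\ref{GF}) are necessary by Proposition \ref{solution}. They define a subgroupoid because the action preserves the set of indices with $c_k=\tau$.

Assume them, and let $\tilde L_{ch}$ be the set of pairs $(x,y)$ with $c(x)=c$ and $c(y)=r(c,h)$ that satisfy $iii$). The moduli of the coordinates of $x$ and $y$ are fixed. If $q$ is defined and we normalize $x_p,y_p>0$, then $iii$) just equates the phases of $x_q$ and $y_q$. So $\tilde L_{ch}$ is a nonempty torus.

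By Proposition \ref{solution}, $L_{ch}$ consists of the arrows (\ref{param}) with $(x,y)\in\tilde L_{ch}$. By Lemma \ref{monomial} we may replace $m$ by $m^\lambda$ and let $\lambda$ go from $1$ to $0$. This retracts $L_{ch}$ onto the copy $\{m=1\}$ of $\tilde L_{ch}$, without moving sources or targets.
\end{proof}

For $0<t<1$ the cases $k=1$ and $k=n+1$ of (\ref{GF}) are vacuous. For $t=0,1$ the implication amounts to $c_k=\tau\Rightarrow h_k=0$. We thus recover both descriptions of $\G_F$ given in \cite{BCQT}. As there, we regard $\G_F$ as a topological subgroupoid of $\R^n\rtimes\R^n$.

\subsection{The Bohr-Sommerfeld groupoid $\G_F^{bs}$}

Fix a point of $L_{ch}$. For $1\leq k\leq n$, let $\alpha_k$ be its orbit under the flow of $h_k$ for $\theta\in[0,2\pi]$. If $c_k\neq\tau$, define $\beta_k$ in the same way from the flow of $l^*b_k$. By (\ref{torus}) and Lemma \ref{flows}, these are loops in $L_{ch}$.

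\begin{lemma}\label{generators}
The integral of $\Theta$ along any smooth loop in $L_{ch}$ is an integer combination of its integrals along the $\alpha_k$ and $\beta_k$.
\end{lemma}

\begin{proof}
We first show that the projections of these loops generate $H_1(\tilde L_{ch},\Z)$. A class is given by the winding numbers of the nonzero coordinates of $x$ and $y$, where we normalize $x_p,y_p>0$ if $p$ is defined. Since $H_j-H_{j-1}$ rotates only the $j$-th homogeneous coordinate, a combination of the $\alpha_k$ cancels the winding numbers of $y$. By $iii$), that of $x_q$ then vanishes as well. Every nonzero $x_j$ with $j\neq p,q$ has $\mu_{j-1}\mu_j\neq0$. Its winding number is cancelled by a multiple of $\beta_j-\beta_{j-1}$, where $\beta_0=\beta_{n+1}=0$. The same argument with real coefficients shows that the projections of the fields $X_{h_k}$ and $X_{l^*b_k}$ span the tangent spaces of $\tilde L_{ch}$.

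Next we show that $\Omega$ vanishes on $L_{ch}$. Let $Y_1,Y_2$ be the velocities, at a common point, of two smooth curves in $L_{ch}$. The fields $X_{h_k}$ and $X_{l^*b_k}$ are themselves such velocities. They are $\Omega$-orthogonal to all such velocities, because their hamiltonians are constant on $L_{ch}$. Subtracting combinations of them from $Y_1$ and $Y_2$ therefore leaves $\Omega(Y_1,Y_2)$ unchanged, and in this way we can bring both vectors into $\ker dl\cap\ker dr$. As the two kernels are orthogonal, $\Omega(Y_1,Y_2)=0$.

The retraction of Proposition \ref{levels} deforms a smooth loop smoothly inside $L_{ch}$. By Stokes' theorem it does not change $\oint\Theta$. On the torus $\{m=1\}$ the form $\Theta$ is closed, so $\oint\Theta$ is an additive function of the class in $H_1(\tilde L_{ch},\Z)$.
\end{proof}

\begin{lemma}\label{periods}
Up to sign, $\int_{\alpha_k}\Theta=2\pi h_k$ and $\int_{\beta_k}\Theta=2\pi b_k$.
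\end{lemma}

\begin{proof}
Let $f$ generate a $2\pi$-periodic flow on a connected open set $W\subset\G$, with a fixed point $z_0$ at which $f=0$. Join $z_0$ to $z$ by a path in $W$. The orbits of the points of this path sweep out a disc, bounded by the orbit of $z$. Since $\iota_{X_f}\Omega=\pm df$, the disc has area $\pm2\pi f(z)$. By Stokes' theorem this is the integral of $\Theta$ along the orbit of $z$.

For $f=h_k$ take $W=\G$, and let $z_0$ be the unit at $e_1$.

For $f=l^*b_k$ take $W=l^{-1}\{c_k<\tau\}$ or $W=l^{-1}\{c_k>\tau\}$. These sets are connected. Indeed the $l$-fibres are connected, and shrinking the first $k$, respectively the last $n+1-k$, homogeneous coordinates retracts the base onto a projective subspace. Let $z_0$ be the unit at $e_{n+1}$, respectively at $e_1$. By (\ref{mub}), $f$ attains there its maximum value $0$, so $z_0$ is fixed.
\end{proof}

\begin{theorem}\label{main}
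For all $t\in[0,1]$ and $\hbar\in\R$, the Bohr-Sommerfeld leaves form the subgroupoid
$$
\G_F^{bs}=\{(c,h)\in\G_F\ |\ h_k\in\hbar\Z\hbox{ for all }k,\ \ b_k\in\hbar\Z\hbox{ whenever }c_k\neq1-t\}
$$
of the groupoid (\ref{GF}), where
$$
b_k=\log|c_k-1+t|-\begin{cases}\log(1-t)&\hbox{if }c_k<1-t,\\ \log t&\hbox{if }c_k>1-t.\end{cases}
$$
This groupoid is \'etale, and the counting measures are its unique left Haar system. The cocycles that integrate the generators of the Cartan subgroup descend to $(c,h)\mapsto h_k$, and the modular function descends to
$$
f_{FS}(c,h)=\sum_{k=1}^nh_k\in\hbar\Z~.
$$
\end{theorem}

\begin{proof}
The description of the set $\G_F^{bs}$ follows from Proposition \ref{levels} and Lemmas \ref{generators} and \ref{periods}. It is a subgroupoid because $b_k(r(c,h))=b_k(c)-h_k$. The statements on the cocycles follow from (\ref{torus}) and Lemma \ref{modular}.

The space of units is $\Delta_n\cap D^n$, where
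$$
D=\{\tau\}\cup\{\tau-\tau e^{-j|\hbar|},\ \tau+te^{-j|\hbar|}\ |\ j=0,1,2,\ldots\}~.
$$
The set $D$ is compact, and all its points other than $\tau$ are isolated. Fix $(c,h)\in\G_F^{bs}$ and let $I$ be the set of indices $0\leq k\leq n+1$ with $c_k=\tau$. A unit $c'$ close enough to $c$ agrees with $c$ outside $I$.

We claim that $(c',h)$ satisfies (\ref{GF}). The implication holds because $c'_k=\tau$ forces $k\in I$. It remains to check that $r(c',h)_{k-1}\leq r(c',h)_k$ for $1\leq k\leq n+1$. If neither index is in $I$, nothing has changed. If both are, then $h_{k-1}=h_k$, and the inequality follows from $c'_{k-1}\leq c'_k$. If exactly one is, the inequality is strict at $c$ and so persists near $c$.

Hence $(c',h)\in\G_F^{bs}$ for all units $c'$ near $c$. Since $h$ takes values in a discrete set, these arrows form a neighbourhood of $(c,h)$. Thus $l$ is a local homeomorphism onto a compact space, and Renault's criterion recalled in Subsection \ref{general} applies.
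\end{proof}

\subsection{The additive constant}\label{constant}

Theorem 6.3 of \cite{BCQT} has the condition $\log|c_k-1+t|\in\hbar\Z$ in place of $b_k\in\hbar\Z$. The two conditions are the same when $t=0,1$, and also when $\log t$ and $\log(1-t)$ both lie in $\hbar\Z$.

In all other cases the original condition cannot be right. Let $0<t<1$ and $h=0$. By Proposition \ref{solution}, the levels with $c=(0,\ldots,0)$ and $c=(1,\ldots,1)$ are single points, so their holonomy is trivial. The original condition admits the first only if $\log(1-t)\in\hbar\Z$, and the second only if $\log t\in\hbar\Z$.

For $\hbar\neq0$ the two conditions nevertheless define isomorphic topological groupoids. Let $\tau'$ and $t'$ be the largest elements of $e^{\hbar\Z}$ that do not exceed $\tau$ and $t$ respectively. For $1\leq k\leq n$, multiply $\mu_k$ by $\tau'/\tau$ if it is positive and by $t'/t$ if it is negative, and leave $h$ unchanged. This map commutes with the action (\ref{action}). In each coordinate it is an increasing homeomorphism from $D$ onto the set of values allowed in \cite{BCQT}, so it is the required isomorphism. In particular, the groupoid written in \cite{BCQT} is also \'etale and has a unique Haar system.

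\section{Conclusions}

\noindent{\it Quantum projective spaces}. The isomorphism of Subsection \ref{constant} preserves the cocycles $h_k$. The correction therefore changes neither the convolution algebra nor its modular automorphisms, and it does not affect the comparison with Sheu's groupoids made in \cite{BCQT}.

\smallskip
\noindent{\it Grassmannians}. The solution of the congruence equation is explicit because $Q_x-1$ has rank one. For Grassmannians it is natural to try a projection of higher rank in place of $x^\dagger x$. The integrable model of \cite{Bo,BQT} then has more hamiltonians than the diagonal of $\gamma$ provides, and our argument does not determine its level sets.

\end{document}
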